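\documentclass[fleqn,reqno,11pt,a4paper]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\tg}{\mathbf{t}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Hele-Shaw problem for degenerate non-Newtonian fluids]{Strong solutions to the Hele-Shaw problem with surface tension for power-law and yield-stress fluids}
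\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the planar one- and two-phase Hele-Shaw (or Muskat) problem with surface tension for fluids obeying a nonlinear Darcy law. The existing well-posedness theory requires an effective viscosity that is bounded from above and below, and thus excludes power-law and yield-stress fluids. We remove this restriction. For strictly monotone laws of power growth and arbitrary closed initial curves of finite dissipation we construct local strong solutions by compactness. For shear-thinning and yield-stress fluids, and for Forchheimer's law, an energy estimate shows that the solution is unique, depends Lipschitz continuously on the initial curve and has bounded velocity for positive times. For every shear-thickening power law uniqueness fails in a rotating cell. We also give a blow-up criterion and, for power laws, construct global solutions near circles.
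\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the solvability of the moving boundary problem
\begin{equation}\label{eq:HS}
\begin{cases}
-\nabla P_i=g_i(|u_i|)\dfrac{u_i}{|u_i|},\quad \dv u_i=0, & t>0,\ x\in\Omega_i(t)\\[1ex]
u_i\cdot\nu=V,\quad P_1-P_2=\kappa+\Phi, & t>0,\ x\in\Gamma(t)\\
u_2\cdot n=0, & t>0,\ x\in\partial D\\
\Gamma(0)=\Gamma_0,
\end{cases}
\end{equation}
which governs two incompressible non-Newtonian fluids in a Hele-Shaw cell or in a planar porous medium. The container $D\subset\R^2$ is smooth, bounded and simply connected, with outer normal $n$. The simple closed curve $\Gamma(t)$ divides it into an inner region $\Omega_1(t)$ and an outer region $\Omega_2(t)$. By $\nu$ we denote the outer normal of $\Omega_1(t)$, by $V$ the normal velocity and by $\kappa$ the curvature, which is positive for circles. The potential $\Phi\in C^\infty(\R^2)$ accounts for gravity or centrifugal forces. The velocity $u_i$ and the pressure $P_i$ are related through the increasing function $g_i$, and where $u_i=0$ the relation is read as $|\nabla P_i|\le g_i(0)$. One of the two phases may be a gas at constant pressure.

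The choice $g_i(s)=s$ gives the classical Hele-Shaw problem. For a power-law fluid we have $g_i(s)=s^m$, and the pressure is $p$-harmonic with $p=1+1/m$. The fluid is shear-thinning if $m<1$ and shear-thickening if $m>1$. A fluid with a yield stress has $g_i(0)>0$.

\medskip

The Newtonian problem is well understood for short times. Early existence results are due to \textsc{Duchon} and \textsc{Robert} \cite{DR}, \textsc{Chen} \cite{Ch}, and \textsc{Constantin} and \textsc{Pugh} \cite{CP}. Classical solutions for general data were obtained by \textsc{Escher} and \textsc{Simonett} \cite{ES}, and rough data are treated in \cite{Ng,MW,CHN}. The power-law model was studied by \textsc{Aronsson} and \textsc{Janfalk} \cite{AJ}. We refer to \cite{KPS} for general shear-dependent viscosities, to \cite{Co} for yield-stress fluids and to \cite{KM} for formal results on $p$-Laplacian growth.

The rigorous results closest to ours are those of \textsc{Escher}, \textsc{A.-V.~Matioc} and \textsc{B.-V.~Matioc}. They construct classical solutions for a periodic layer in \cite{EM09}, and for a drop with surface tension in \cite{EMM}, where they also prove that circles are stable. A two-phase problem with small data and one Newtonian phase is solved in \cite{EM12}. In these works the law is smooth and non-degenerate, which in our notation means that $g_i(0)=0$ and $0<c\le g_i'\le C$. To the best of our knowledge, neither the existence nor the uniqueness of strong solutions to \eqref{eq:HS} for general smooth data was known for any power law with $m\neq1$, or for any law with a yield stress.

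\medskip

The obstruction is that the equation for the pressure degenerates wherever the fluid is at rest. Nothing keeps such points away from the interface, and in the presence of a yield stress they may fill open sets. Hence there is no uniformly parabolic linearisation on which a contraction argument could be based. We therefore prove existence and uniqueness separately.

\medskip

Existence is obtained by compactness, for laws of arbitrary power growth and for initial curves of arbitrary size and shape (Theorem~\ref{th:existence}). We use a time discretisation of minimising movement type, cf.\ \cite{LS}, and show that the dissipation stays bounded for a short time. For linear laws the idea of propagating the dissipation is known, see \cite{Ch,AFJM}. Here it is implemented through convex duality and a bound for the velocity that involves the law only at large speeds.

\medskip

Regarding uniqueness, the two rheological regimes behave differently. Suppose that the $g_i$ grow at most quadratically and satisfy a mild condition at small speeds, and that one of them has a derivative bounded away from zero near the origin. Then strong solutions are unique and stable (Theorem~\ref{th:uniqueness}). This covers all power laws with $m\le1$ and the laws of Ellis, Bingham, Herschel--Bulkley (with $m\le 1$) and Forchheimer. In contrast, for every $m>1$ a circular drop in a rotating cell admits infinitely many evolutions (Proposition~\ref{pr:nonunique}). Thus for a power-law drop uniqueness holds for all data and all potentials if and only if $m\le1$. We do not decide whether the evolution of a shear-thickening drop is unique when $\Phi=0$, and all our results are two-dimensional.

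The technique of controlling the $H^1$-distance of two solutions through the monotonicity of a non-Newtonian flux is taken from \textsc{Lienstromberg} and \textsc{M\"uller} \cite[Sec.~6]{LM}, who use it for a thin-film equation and extend an argument of \textsc{Bernis} and \textsc{Friedman} \cite{BF}. A relative energy method for the Mullins--Sekerka problem can be found in \cite{FHLS}. In our situation the two flows live on different domains, the law need not be differentiable, and the dissipation does not control the difference of the curvatures linearly. To deal with the last point we work with the tangent angle and length variables of \textsc{Hou}, \textsc{Lowengrub} and \textsc{Shelley} \cite{HLS}, see also \cite{Am}.

\medskip

The article is arranged as follows. Section~\ref{sec:model} recalls the origin of the Darcy law and lists our hypotheses. Section~\ref{sec:fixed} collects estimates for the flow in a given domain. Existence is proved in Section~\ref{sec:existence}, and uniqueness, smoothing and the counterexample are the content of Section~\ref{sec:uniqueness}. In Section~\ref{sec:maximal} we characterise the maximal time of existence and study solutions near circles.

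\section{Derivation of the Darcy law for a non-Newtonian fluid}\label{sec:model}

We briefly recall how the functions $g_i$ arise, cf.\ \cite{AJ,KPS,Co}. All physical constants, including the surface tension, are scaled to one.

\medskip

\textsc{Gap averaging.}\hspace{0.2cm}
Consider a fluid between the plates $z=\pm1$ whose shear rate is a function $\gamma(\sigma)$ of the shear stress $\sigma\geq0$. In the thin-gap approximation the pressure does not depend on $z$, and $\sigma=|z|G$ with $G=|\nabla P|$. By the no-slip condition the mean velocity $u$ points in the direction of $-\nabla P$ and has modulus
\begin{equation*}
|u|=\int_0^1 z\,\gamma(Gz)\,dz .
\end{equation*}
Solving for $G$ we obtain $G=g(|u|)$. The standard examples are the power law $\gamma=\sigma^{1/m}$ with $m>0$, the Ellis law $\gamma=\sigma+\sigma^{1/m}$ with $m<1$, and the Herschel--Bulkley law $\gamma=(\sigma-\sigma_0)_+^{1/m}$ with $m\le1$, which for $m=1$ is Bingham's law. In porous media one also uses Forchheimer's law $g(s)=s+s^2$.

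\medskip

\textsc{Hypotheses.}\hspace{0.2cm}
Let $\emptyset\ne I\subset\{1,2\}$ be the set of viscous phases. For $i\notin I$ we put $P_i=0$ and drop all conditions on $u_i$ from \eqref{eq:HS}. Sums over $i$ run over $I$.

For $i\in I$ we always assume that $g_i\in C([0,\infty))\cap C^1((0,\infty))$, that $g_i(0)\ge0$ and $g_i'>0$, and that there are $q_i\in(1,\infty)$ and $\Lambda\ge1$ with
\begin{equation}\label{eq:G1}
\Lambda^{-1}s^{q_i-2}\le g_i'(s)\le\Lambda s^{q_i-2},\quad s\ge1.
\end{equation}
We set
\begin{equation*}
p_i=\frac{q_i}{q_i-1},\qquad q=\max_{i\in I}q_i,\qquad p=\min_{i\in I}p_i=\frac{q}{q-1}.
\end{equation*}
For uniqueness we require in addition that
\begin{alignat}{2}
&\Lambda^{-1}g_i(s)^2\le g_i'(s)\le\Lambda\, g_i(s)/s,\quad 0<s\le1,\qquad&&\text{for all } i\in I,\label{eq:G2}\\
&\inf_{0<s\le1}g_i'(s)>0&&\text{for at least one } i\in I.\label{eq:G3}
\end{alignat}
The three gap-averaged laws satisfy \eqref{eq:G1} with $q_i=1+m$. If $m\le1$, then $\gamma$ is convex and $g$ is concave, so that \eqref{eq:G2} and \eqref{eq:G3} hold. A power law with $m>1$ satisfies \eqref{eq:G2} but not \eqref{eq:G3}. Forchheimer's law satisfies all three conditions, with $q_i=3$.

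\medskip

The function $j_i(\xi)=\int_0^{|\xi|}g_i(s)\,ds$ is strictly convex on $\R^2$ and has $q_i$-growth. Its convex conjugate $j_i^*\ge0$ is of class $C^1$, has $p_i$-growth and satisfies $|Dj_i^*(\eta)|\le C(1+|\eta|^{p_i-1})$. The Darcy law takes the equivalent forms
\begin{equation}\label{eq:Darcy}
-\nabla P_i\in\partial j_i(u_i)\iff u_i=-Dj_i^*(\nabla P_i)\iff j_i(u_i)+j_i^*(\nabla P_i)=-u_i\cdot\nabla P_i .
\end{equation}
In particular, $1+|u_i|^{q_i}$ and $1+|\nabla P_i|^{p_i}$ are comparable.

\section{Estimates for the nonlinear Darcy problem in a fixed domain}\label{sec:fixed}

In this section time plays no role. Let $\T=\R/\mathbb Z$. By a \emph{curve} we mean a positively oriented $C^1$-embedding $Z:\T\to D$ with $Z_\alpha\ne0$. It determines $\Gamma=Z(\T)$, $\Omega_1$ and $\Omega_2$. A \emph{compact family} is a set $\Kcal$ of curves that is compact in $C^1(\T;\R^2)$. Functions on $\Gamma$ are identified with functions on $\T$ by means of $Z$.

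For $Q=(Q_i)_{i\in I}$ with $Q_i\in W^1_{p_i}(\Omega_i)$ we write $[Q]=(Q_1-Q_2)\circ Z$, where $Q_i=0$ for $i\notin I$. We say that $u=(u_i)_{i\in I}$ with $u_i\in L_{q_i}(\Omega_i;\R^2)$ has \emph{flux} $v\in C(\T)$ if
\begin{equation}\label{eq:flux}
\sum_i\int_{\Omega_i}u_i\cdot\nabla Q_i\,dx=\int_\T v\,[Q]\,d\alpha\quad\text{for all such } Q.
\end{equation}
This is the weak form of $\dv u_i=0$, $u_i\cdot\nu=v/|Z_\alpha|$ and $u_2\cdot n=0$, and it implies $\int_\T v\,d\alpha=0$. If moreover $P_i\in W^1_{p_i}(\Omega_i)$ satisfies \eqref{eq:Darcy} almost everywhere, we call $(u,P)$ a \emph{Darcy flow} with flux $v$ and \emph{jump} $[P]$.

\begin{lemma}\label{lem:diffeo}
Let $\Kcal$ be a compact family. There are $\eps_0,C>0$ such that for $Z\in\Kcal$ and $\|\tilde Z-Z\|_{C^1}\le\eps_0$ there is a bi-Lipschitz map $\Theta:D\to D$, equal to the identity near $\partial D$ and affine in $\tilde Z$, with $\Theta\circ Z=\tilde Z$ and
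\begin{equation*}
\|\nabla\Theta-\Id\|_{L_\infty}\le C\|\tilde Z-Z\|_{C^1}\le\tfrac1{10},\qquad
\|\nabla\Theta-\Id\|_{L_4}\le C\|\tilde Z-Z\|_{H^1}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $e$ be a smooth vector field on $\T$ that is transversal to $Z$. The collar map $Y(\alpha,r)=Z(\alpha)+re(\alpha)$ is bi-Lipschitz for $|r|\le r_0$. By compactness finitely many fields $e$ suffice, and all constants are uniform on $\Kcal$. Put $b=\tilde Z-Z$ and $B(\alpha,r)=\chi(r)(\varrho_{|r|}*b)(\alpha)$, where $\varrho_r$ is a standard mollifier and $\chi\in C_c^\infty(-r_0,r_0)$ has $\chi(0)=1$. With $\mathcal M$ the maximal function we have
\begin{equation*}
|\nabla B(\alpha,r)|\le C\|b\|_{L_\infty}+C\min\bigl\{\mathcal Mb_\alpha(\alpha),\ |r|^{-1/2}\|b_\alpha\|_{L_2}\bigr\}.
\end{equation*}
The fourth power of the minimum has $r$-integral at most $C(\mathcal Mb_\alpha)^2\|b_\alpha\|_{L_2}^2$. Since $\mathcal M$ is bounded on $L_2$, the map $\Theta=\mathrm{id}+B\circ Y^{-1}$ has the required properties.
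\end{proof}

Consequently the constants in the trace, extension and Poincar\'e inequalities are uniform on compact families. If $(\tilde u,\tilde P)$ is defined on the domains of $\tilde Z$, we pull it back by
\begin{equation}\label{eq:pullback}
\hat u_i=\det\nabla\Theta\;(\nabla\Theta)^{-1}\,\tilde u_i\circ\Theta,\qquad \hat P_i=\tilde P_i\circ\Theta .
\end{equation}
A change of variables in \eqref{eq:flux} shows that this preserves the flux. It clearly preserves the jump.

\begin{lemma}\label{lem:pressure}
Let $Z$ be a curve and let $\Ncal$ be a convex, coercive $C^1$-functional on the space $H^1_*$ of functions in $H^1(\T)$ with mean zero. Then there is a Darcy flow $(u,P)$ with flux $v\in H^1_*$ such that $\langle\Ncal'(v),\varphi\rangle=\int_\T[P]\varphi\,d\alpha$ for all $\varphi\in H^1_*$.
\end{lemma}

\begin{proof}
Let $U$ be the linear space of all $u$ having a flux in $H^1_*$. Every $\varphi\in H^1_*$ is a flux, as one sees by extending a primitive of $\varphi$ and taking the rotated gradient. Put $\Jcal(u)=\sum_i\int j_i(u_i)\,dx$. By the direct method $\Jcal(u)+\Ncal(v)$ has a minimiser $u\in U$, with flux $v$. If $w\in U$ has flux $\varphi$, then minimality and the convexity of $\Jcal$ give
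\begin{equation*}
-\langle\Ncal'(v),\varphi\rangle\le\Jcal(u+w)-\Jcal(u).
\end{equation*}
The right-hand side is convex and continuous on $\prod_iL_{q_i}$. By the Hahn--Banach theorem the left-hand side, viewed as a linear functional of $w$, extends to some $\eta\in\partial\Jcal(u)$. Thus $\eta_i\in\partial j_i(u_i)$ almost everywhere. Moreover, $\eta_i$ annihilates all fields that annihilate the gradients. As these form a closed subspace of $L_{p_i}$, we have $\eta_i=-\nabla P_i$, and \eqref{eq:flux} yields the claim.
\end{proof}

The next lemma is the only regularity result for the bulk equation that we need. Steps (ii) and (iii) of its proof follow the classical barrier method and the lemma of Haar and Rad\'o, cf.\ \cite[Ch.~1]{Gi}.

\begin{lemma}\label{lem:Lipschitz}
Let $\Kcal$ be a compact family that is bounded in $W^2_p$, let $M>0$ and $\omega>\frac4{q+4}$. Then every Darcy flow for $Z\in\Kcal$ with flux $v\in H^1(\T)$ and $\sum_i\|\nabla P_i\|_{L_{p_i}}\le M$ satisfies
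\begin{equation*}
\|v\|_{L_\infty}+\sum_i\|u_i\|_{L_\infty}\le C(\Kcal,M,\omega)\,\bigl(1+\|v\|_{H^1}\bigr)^\omega .
\end{equation*}
\end{lemma}

\begin{proof}
(i) The flux. Put $A=1+\|v\|_{H^1}$ and choose $i$ with $q_i=q$. For small $r$ we test \eqref{eq:flux} with a function $Q_i$ that has trace $\varrho_r(\alpha_0-\cdot)$, is supported in a ball of radius $Cr$ and satisfies $|\nabla Q_i|\le Cr^{-2}$. This gives $|\varrho_r*v|\le Cr^{-2/q}$. Also $|v-\varrho_r*v|\le Cr^{1/2}A$. The choice $r=cA^{-2q/(q+4)}$ yields $\|v\|_{L_\infty}\le CA^{4/(q+4)}$. Interpolating with $\|v\|_{C^{1/2}}\le CA$, we find $\beta\in(0,1-1/p)$ such that $\|v\|_{C^\beta}\le CA^\omega$.

\medskip

(ii) The boundary estimate. Fix any $i\in I$ and drop the index. By \eqref{eq:flux} we have $u=(\partial_2\psi,-\partial_1\psi)$, where $\psi\circ Z$ is the primitive of $v$ with mean zero. In the outer phase $\psi$ is constant on $\partial D$, and this constant is bounded in terms of $M$ by the trace and Poincar\'e inequalities. Since $j$ is radial and $\nabla P$ is orthogonal to the rotated gradients of functions vanishing on $\partial\Omega$, the function $\psi$ minimises $\int_\Omega j(\nabla\psi)\,dx$ for its boundary values. By strict convexity it obeys the comparison principle with other minimisers and with weak sub- and supersolutions.

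Let $G=CA^\omega\geq1$ with $C$ large. Then $|\psi|\le G$ on $\partial\Omega$, and hence in $\Omega$. Take a boundary point as the origin. By (i) there is an affine function $\ell$ with $|\nabla\ell|\le G$ and $|\psi-\ell|\le G|x|^{1+\beta}$ on $\partial\Omega$. After a rotation, $\Omega\cap B_r\subset\{x_2>-K|x|^{1+\beta}\}$ with uniform $K,r>0$. Put
\begin{equation*}
d=x_2+2K|x|^{1+\beta},\qquad w=d-d^{1+\beta/2}.
\end{equation*}
If $r$ is small, then in $\Omega\cap B_r$ we have $K|x|^{1+\beta}\le d\le2|x|$, $w\ge d/2$, $|\nabla d|\ge\frac12$, $|\nabla w|\ge\frac12$ and
\begin{equation*}
D^2w\le C|x|^{\beta-1}\Id-c|x|^{\beta/2-1}\,\nabla d\otimes\nabla d .
\end{equation*}
The eigenvalues of $D^2j(\xi)$ are $g'(|\xi|)$ and $g(|\xi|)/|\xi|$. By \eqref{eq:G1} they are comparable for $|\xi|\ge1$. Decreasing $r$, independently of $G$, we thus achieve $D^2j(\xi):D^2w\le0$ in $\Omega\cap B_r$ for all $|\xi|\ge1$.

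For $\mu=C_1G$ with $C_1$ large, the functions $\ell\pm\mu w$ have gradients of length at least one. They are therefore a supersolution and a subsolution, and they enclose $\psi$ on $\partial(\Omega\cap B_r)$. Comparison, together with $|\psi|\le G$, gives
\begin{equation}\label{eq:boundary}
|\psi(x)-\psi(x_0)|\le C_2G|x-x_0|,\quad x\in\Omega,\ x_0\in\partial\Omega .
\end{equation}

(iii) The interior estimate. For $e\in\R^2$ both $\psi$ and $\psi(\cdot+e)$ are minimisers on $\Omega\cap(\Omega-e)$. By \eqref{eq:boundary} the function $(\psi(\cdot+e)-\psi-C_2G|e|-\eps)_+$ has compact support in this set for each $\eps>0$. By comparison it vanishes. Hence $|u|=|\nabla\psi|\le C_2G$.
\end{proof}

We now compare two Darcy flows on different domains. It is essential that the error is quadratic in the distance of the curves, although $j_i$ may have a corner at the origin.

\begin{lemma}\label{lem:monotone}
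Assume \eqref{eq:G2} and \eqref{eq:G3}, and let $Z,\tilde Z$ be as in Lemma~\ref{lem:diffeo}. Let $(u,P)$ and $(\tilde u,\tilde P)$ be Darcy flows for these curves, with fluxes $v,\tilde v$ and jumps $f,\tilde f$. If $|u_i|,|\tilde u_i|\le N$ for $i\in I$, where $N\ge1$, then
\begin{equation*}
\int_\T(v-\tilde v)(f-\tilde f)\,d\alpha\le-\frac cN\|v-\tilde v\|_{H^{-1/2}}^2+CN^q\|Z-\tilde Z\|_{H^1}^2,
\end{equation*}
where $c,C>0$ depend only on $\Kcal$ and the laws.
\end{lemma}

\begin{proof}
Define $\hat u,\hat P$ by \eqref{eq:pullback}. Fix $i\in I$ and $x\in\Omega_i$, drop the index, and put
\begin{equation*}
\eps=|\nabla\Theta(x)-\Id|,\qquad \hat\jmath(\xi)=\det\nabla\Theta\;j\Bigl(\frac{\nabla\Theta\,\xi}{\det\nabla\Theta}\Bigr).
\end{equation*}
Then $-\nabla\hat P\in\partial\hat\jmath(\hat u)$. From \eqref{eq:G1} and \eqref{eq:G2} we infer for $s>0$ and $|\xi|=s$ that
\begin{equation}\label{eq:structure}
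g'(s)\ge\frac{c\,g(s)^2}{(1+s)^{q}},\qquad g(2s)\le Cg(s),\qquad c\,g'(s)\Id\le D^2j(\xi)\le C\frac{g(s)}s\Id .
\end{equation}
Let $S=\max\{|u|,|\hat u|\}$. Taylor's formula along the segment from $u$ to $\hat u$ gives
\begin{equation*}
j(\hat u)\ge j(u)-\nabla P\cdot(\hat u-u)+B,\qquad B=c|u-\hat u|^2\int_0^1(1-s)\,g'\bigl(|u+s(\hat u-u)|\bigr)\,ds .
\end{equation*}
A corner of $j$ on the segment only improves this inequality. On one of the intervals $[0,\frac14]$ and $[\frac34,1]$ the argument of $g'$ lies in $[S/2,S]$. Therefore
\begin{equation*}
B\ge c\,g(S)^2(1+S)^{-q}|u-\hat u|^2 .
\end{equation*}
Again by \eqref{eq:structure}, the function $e=\hat\jmath-j$ satisfies $|De(\xi)|\le C\eps g(|\xi|)$ for $\xi\ne0$. Hence
\begin{equation*}
|e(u)-e(\hat u)|\le C\eps\,g(S)|u-\hat u|\le\tfrac12B+C\eps^2(1+S)^q .
\end{equation*}
Adding the inequality $\hat\jmath(u)\ge\hat\jmath(\hat u)-\nabla\hat P\cdot(u-\hat u)$ to the one for $j$, we arrive at
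\begin{equation*}
(\nabla P-\nabla\hat P)\cdot(u-\hat u)\le-B+e(u)-e(\hat u)\le-\tfrac12B+C\eps^2N^q .
\end{equation*}
We integrate, sum over $i$ and use \eqref{eq:flux} and Lemma~\ref{lem:diffeo}. In the phase for which \eqref{eq:G3} holds we have $g'(s)\ge c/(1+s)$, and so $B\ge cN^{-1}|u-\hat u|^2$. Finally, \eqref{eq:flux} and the extension theorem give $\|v-\tilde v\|_{H^{-1/2}}\le C\|u_i-\hat u_i\|_{L_2(\Omega_i)}$ for this phase.
\end{proof}

\section{Existence of solutions to the non-Newtonian Hele-Shaw problem}\label{sec:existence}

A \emph{strong solution} of \eqref{eq:HS} on $[0,T]$ is a family of curves
\begin{equation*}
Z\in L_\infty\bigl(0,T;W^2_p(\T;\R^2)\bigr)\cap H^1\bigl(0,T;H^1(\T;\R^2)\bigr)\subset C\bigl([0,T];C^1(\T;\R^2)\bigr)
\end{equation*}
such that $Z(0)$ parametrises $\Gamma_0$ and the following holds. For almost every $t$ there is a Darcy flow $(u,P)$ for $Z(t)$ with flux $v=|Z_\alpha|\,Z_t\cdot\nu$ and jump $\kappa+\Phi$, and $\sum_i\|\nabla P_i\|_{L_{p_i}}$ is essentially bounded in time.

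By the trace theorem the curvature of a strong solution is bounded in $W^{1-1/p}_p$. The area of $\Omega_1$ is conserved, and by \eqref{eq:flux} the energy $E=L+\int_{\Omega_1}\Phi\,dx$, where $L$ is the length of $\Gamma$, satisfies
\begin{equation}\label{eq:energy}
\frac{dE}{dt}=\int_\T(\kappa+\Phi)\,v\,d\alpha=-\sum_i\int_{\Omega_i}|u_i|\,g_i(|u_i|)\,dx .
\end{equation}
The result of this section requires no hypothesis on the laws beyond \eqref{eq:G1}.

\begin{theorem}\label{th:existence}
Let $\Gamma_0\subset D$ be a simple closed curve of class $W^2_p$ whose curvature belongs to $W^{1-1/p}_p(\Gamma_0)$. Then \eqref{eq:HS} has a strong solution on $[0,T]$ for some $T>0$.
\end{theorem}

We prove a locally uniform version in suitable coordinates. Let $Z_*$ be any curve. We take a collar around a smooth approximation of $Z_*$ and reparametrise the transversal variable so that the Jacobian equals one. This gives a smooth area-preserving chart $\Xi:\T\times(-z_0,z_0)\to D$, with $z$ increasing outwards, in which $Z_*(\T)$ is the graph of some $h_*\in C^1(\T)$. We write $Z^h=\Xi(\cdot,h(\cdot))$. Curves that are $C^1$-close to $Z_*$ are reparametrisations of $Z^h$ with $h$ close to $h_*$. We fix $\delta>0$ so small that all $Z^h$ with $\|h-h_*\|_{C^1}\le2\delta$ are curves to which Lemma~\ref{lem:diffeo} applies with $Z=Z^{h_*}$.

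Since $\Xi$ preserves area, the flux of a moving graph is $v=h_t$. Up to a constant,
\begin{equation*}
E(h)=\int_\T F(\alpha,h,h_\alpha)\,d\alpha,\qquad F(\alpha,z,\xi)=|\Xi_\alpha+\xi\,\Xi_z|+\int_0^z\Phi(\Xi(\alpha,z'))\,dz' ,
\end{equation*}
and we have $F_{\xi\xi}=|\Xi_\alpha+\xi\,\Xi_z|^{-3}>0$ and $E'(h)=\kappa+\Phi$.

\begin{proposition}\label{pr:existence}
For every $M_0>0$ there are $T,M>0$ with the following property. Let $h_0\in W^2_p(\T)$ satisfy $\|h_0-h_*\|_{C^1}\le\delta$, and let the curvature of $Z^{h_0}$ have $W^{1-1/p}_p$-norm at most $M_0$. Then there is a strong solution $Z^{h(t)}$ on $[0,T]$ with $h(0)=h_0$ and, for almost every $t$,
\begin{equation}\label{eq:bounds}
\|h(t)-h_*\|_{C^1}\le2\delta,\qquad\|h(t)\|_{W^2_p}+\sum_i\|\nabla P_i(t)\|_{L_{p_i}}\le M .
\end{equation}
\end{proposition}

Theorem~\ref{th:existence} is the special case in which $Z_*$ parametrises $\Gamma_0$ and $h_0=h_*$.

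\begin{proof}
(i) Modification of the energy. Let $K=\|h_*\|_{C^1}+2\delta$ and set
\begin{equation*}
\tilde F(\alpha,z,\xi)=\chi(\xi)\,F(\alpha,\vartheta(z),\xi)+F_\infty(\xi).
\end{equation*}
Here $\chi\in C_c^\infty(\R)$ equals one on $[-K-1,K+1]$. The function $\vartheta\in C_c^\infty(\R;(-z_0,z_0))$ is the identity on $|z|\le\|h_*\|_{L_\infty}+2\delta$. The function $F_\infty$ is smooth and convex, vanishes on $[-K,K]$, and has a large constant second derivative for $|\xi|\ge K+1$. Then $\tilde F_{\xi\xi}\ge c>0$, while $\tilde F_z$ and all second derivatives of $\tilde F$ are bounded. The corresponding functional $\tilde E$ is of class $C^1$ on $H^1(\T)$, and $\tilde E'(h)=E'(h)$ if $\|h-h_*\|_{C^1}\le2\delta$. There are $c_0,\lambda>0$ such that
\begin{equation}\label{eq:Garding}
\langle\tilde E'(h)-\tilde E'(\bar h),h-\bar h\rangle\ge c_0\|h-\bar h\|_{H^1}^2-\tfrac\lambda2\|h-\bar h\|_{L_2}^2,\quad h,\bar h\in H^1(\T).
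\end{equation}

(ii) The scheme. Let $\tau\in(0,1)$ and put $h^{-1}=h^0=h_0$, $v^0=0$ and $f^0=E'(h_0)$. By the extension theorem there is $P^0$ with $[P^0]=f^0$ and $\sum_i\|\nabla P^0_i\|_{L_{p_i}}\le C(M_0)$. Suppose that $h^k$ is given, with $\|h^k-h_*\|_{C^1}\le2\delta$. We apply Lemma~\ref{lem:pressure} to the curve $Z^{h^k}$ and to
\begin{equation*}
\Ncal(v)=\tau^{-1}\tilde E(h^k+\tau v)+\tfrac{\lambda\tau}2\|v\|_{L_2}^2,
\end{equation*}
which is uniformly convex by \eqref{eq:Garding}. The second term is a convex splitting as in \cite{ElS}. After adding a constant to one pressure, we obtain a Darcy flow $(u^{k+1},P^{k+1})$ for $Z^{h^k}$ whose flux $v^{k+1}\in H^1_*$ and jump $f^{k+1}$ satisfy
\begin{equation}\label{eq:scheme}
h^{k+1}:=h^k+\tau v^{k+1},\qquad f^{k+1}=\tilde E'(h^{k+1})+\lambda\tau v^{k+1}.
\end{equation}
Note that $P^k$ is defined on the domains of $Z^{h^{k-1}}$. We set
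\begin{equation*}
\Dcal^k=\sum_i\int j_i^*(\nabla P_i^k)\,dx,\qquad S^k=\Dcal^k+\frac{c_0\tau}2\Bigl(\|v^k\|_{H^1}^2+\sum_{l\le k}\|v^l\|_{H^1}^2\Bigr),
\end{equation*}
and we fix $M_1=M_1(M_0)\ge\Dcal^0+1$.

\medskip

(iii) Regularity of the discrete interfaces. We claim that there is $M_2=M_2(M_1)$ such that
\begin{equation}\label{eq:W2p}
\|h^{k-1}-h_*\|_{C^1}\le2\delta\ \text{ and }\ S^k\le M_1\quad\Longrightarrow\quad\|h^k\|_{W^2_p}\le M_2 .
\end{equation}
Indeed, with $\sigma=\tilde F_\xi(\cdot,h^k,h^k_\alpha)$ equation \eqref{eq:scheme} reads $-\sigma_\alpha=f^k-\lambda\tau v^k-\tilde F_z$. Integration over $\T$ bounds the mean of $f^k$. The trace and Poincar\'e inequalities then bound $f^k$ in $L_p$. Since $\tau\|v^k\|_{H^1}\le C\tau^{1/2}$, also $\sigma_\alpha$ is bounded in $L_p$. As $h^k_\alpha$ has mean zero and $\tilde F_\xi$ increases in $\xi$, the function $\sigma$ is bounded as well. Finally, $h^k_\alpha$ is a globally Lipschitz function of $(\alpha,h^k,\sigma)$, and $h^k$ has the same mean as $h_0$. This proves \eqref{eq:W2p}.

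Let $\Kcal$ be the compact family of all $Z^h$ with $\|h-h_*\|_{C^1}\le2\delta$ and $\|h\|_{W^2_p}\le M_2$.

\medskip

(iv) The dissipation estimate. We show by induction that for suitable $C_*$ and $T$, for all small $\tau$ and for $k\tau\le2T$,
\begin{equation}\label{eq:induction}
Z^{h^k}\in\Kcal\qquad\text{and}\qquad S^k\le\Dcal^0+C_*k\tau\le M_1 .
\end{equation}
This holds for $k=0$. Assume that it holds up to $k$. Then $\|h^k-h^{k-1}\|_{H^1}\le C\tau^{1/2}$, so by interpolation $h^k-h^{k-1}$ is small in $C^1$. Let $\Theta$ be the map of Lemma~\ref{lem:diffeo} from $Z^{h^{k-1}}$ to $Z^{h^k}$, and put $Q_i=P_i^k\circ\Theta^{-1}$. Then $[Q]=f^k$. The convexity of $j_i^*$, together with \eqref{eq:Darcy} and \eqref{eq:flux}, gives
\begin{equation*}
\Dcal^{k+1}+\int_\T v^{k+1}(f^{k+1}-f^k)\,d\alpha\le\sum_i\int j_i^*(\nabla Q_i)\,dx\le\Dcal^k+R^k,
\end{equation*}
where, by a change of variables,
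\begin{equation*}
R^k=C\sum_i\int\bigl(1+|\nabla P_i^k|^{p_i}\bigr)\,|\nabla\Theta-\Id|\,dx .
\end{equation*}
By \eqref{eq:Garding} and \eqref{eq:scheme},
\begin{equation*}
\int_\T v^{k+1}(f^{k+1}-f^k)\,d\alpha\ge c_0\tau\|v^{k+1}\|_{H^1}^2-\tfrac{\lambda\tau}2\|v^k\|_{L_2}^2 .
\end{equation*}
For $k=0$ we have $R^0=0$ and $v^0=0$. For $k\ge1$ we fix $\omega$ with $\frac4{q+4}<\omega<\min\{1,\frac4q\}$ and put $A=1+\|v^k\|_{H^1}$. The norms $\|u^k_i\|_{L_{q_i}}$ are bounded in terms of $M_1$. Hence Lemmas~\ref{lem:diffeo} and~\ref{lem:Lipschitz} yield
\begin{equation*}
R^k\le C\tau A\sum_i\bigl\|1+|u_i^k|^{q_i}\bigr\|_{L_{4/3}}\le C\tau A\sum_i\bigl(1+\|u_i^k\|_{L_\infty}\bigr)^{q_i/4}\le C\tau A^{1+\omega q/4}
\end{equation*}
and $\|v^k\|_{L_2}^2\le CA^{2\omega}$. Both exponents of $A$ are smaller than two. By Young's inequality,
\begin{equation*}
\Dcal^{k+1}+c_0\tau\|v^{k+1}\|_{H^1}^2\le\Dcal^k+\frac{c_0\tau}2\|v^k\|_{H^1}^2+C_*\tau
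\end{equation*}
with $C_*=C_*(\Kcal,M_1)$. This means that $S^{k+1}\le S^k+C_*\tau$.

If $2C_*T\le1$ and $(k+1)\tau\le2T$, then $S^{k+1}\le M_1$, and \eqref{eq:W2p} gives $\|h^{k+1}\|_{W^2_p}\le M_2$. By the Cauchy--Schwarz inequality $\|h^{k+1}-h_0\|_{H^1}\le C(M_1T)^{1/2}$. Interpolation shows that $\|h^{k+1}-h_0\|_{C^1}\le\delta$ if $T$ is small in terms of $M_1$ and $M_2$. This closes the induction.

\medskip

(v) Passage to the limit. Let $h_\tau$ be the piecewise affine interpolant of the $h^k$. Let $v_\tau,f_\tau,u_\tau,P_\tau$ take the values with index $k+1$ on $(k\tau,(k+1)\tau]$. By \eqref{eq:induction}, $h_\tau$ is bounded in $L_\infty(0,T;W^2_p)\cap H^1(0,T;H^1)$. Along a subsequence,
\begin{equation*}
h_\tau\to h\ \text{ in }C([0,T];C^1),\qquad v_\tau\rightharpoonup h_t\ \text{ in }L_2(0,T;H^1),\qquad f_\tau\to E'(h)\ \text{ in }L_\infty(0,T;H^{-1}).
\end{equation*}
If both phases are viscous, we subtract a common constant so that $P_{\tau,2}$ has mean zero. We pull $(u_\tau,P_\tau)$ back to the fixed domains of $Z^{h_*}$ by \eqref{eq:pullback}. There they are bounded in $L_\infty(0,T;L_{q_i})$ and $L_\infty(0,T;W^1_{p_i})$, respectively, and a subsequence converges weakly-$*$. The maps used for the pull-back converge in $W^1_\infty$, uniformly in time, to the maps associated with $Z^{h(t)}$. We use the latter to push the limits forward and call the result $(u,P)$.

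The flux and jump conditions are linear. Thus for almost every $t$ the field $u$ has flux $h_t$, and $[P]=E'(h)$. By \eqref{eq:Darcy} and \eqref{eq:flux},
\begin{equation*}
\sum_i\int_0^T\!\!\int j_i(u_{\tau,i})+j_i^*(\nabla P_{\tau,i})\,dx\,dt=-\int_0^T\!\!\int_\T v_\tau f_\tau\,d\alpha\,dt .
\end{equation*}
In the fixed domains, replacing the transformations by their limits changes the left-hand side by $o(1)$. Weak lower semicontinuity therefore gives
\begin{equation*}
\sum_i\int_0^T\!\!\int j_i(u_i)+j_i^*(\nabla P_i)\,dx\,dt\le-\int_0^T\!\!\int_\T h_t\,[P]\,d\alpha\,dt=-\sum_i\int_0^T\!\!\int u_i\cdot\nabla P_i\,dx\,dt .
\end{equation*}
The opposite inequality holds pointwise, by the Fenchel--Young inequality. Hence \eqref{eq:Darcy} holds almost everywhere. The bounds \eqref{eq:bounds} follow from \eqref{eq:induction}.
\end{proof}

\section{Uniqueness of solutions to (\ref{eq:HS}) for shear-thinning and yield-stress fluids}\label{sec:uniqueness}

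We call a strong solution \emph{normalised} if $|Z_\alpha|=L(t)$ and $\int_\T Z_t\cdot\tg\,d\alpha=0$, where $\tg$ is the unit tangent.

\begin{lemma}\label{lem:gauge}
Let $q\le3$. Every strong solution has a normalised reparametrisation in which $Z(0,0)$ is any prescribed point of $\Gamma_0$. It satisfies $Z\in L_\infty(0,T;H^2)$ and $\|v\|_{H^1}\le C\|Z_t\|_{H^1}$.
\end{lemma}

\begin{proof}
Since $p\ge3/2$, the curvature is bounded in $W^{1-1/p}_p\subset L_2$. So $\tg$ is bounded in $H^1$. Given a strong solution $Y$, define $Z$ by
\begin{equation*}
Z(t,a(t,\alpha))=Y(t,\alpha),\qquad a(t,\alpha)=a_0(t)+\frac1{L(t)}\int_0^\alpha|Y_\alpha|\,d\alpha',\quad a_0\in H^1(0,T).
\end{equation*}
Then $a_t\in L_2(0,T;H^1)$, and $Z_t\circ a=Y_t-La_tY_\alpha/|Y_\alpha|$ belongs to the same space. Moreover, $\int_\T Z_t\cdot\tg\,d\alpha+La_0'$ is a function in $L_2(0,T)$ that does not depend on $a_0$. This determines $a_0'$. The last claim follows from $v=L\,Z_t\cdot\nu$.
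\end{proof}

\begin{theorem}\label{th:uniqueness}
Assume \eqref{eq:G2}, \eqref{eq:G3} and $q\le3$. Then two strong solutions of \eqref{eq:HS} with the same initial curve have the same interfaces and the same velocities.

More precisely, let $Z$ and $\tilde Z$ be normalised strong solutions on $[0,T]$ with values in a compact family $\Kcal$ that is bounded in $W^2_p$. Suppose that $\|Z_t\|_{L_2(0,T;H^1)}\le M$ and $\sum_i\|\nabla P_i\|_{L_{p_i}}\le M$, and likewise for $\tilde Z$. Then
\begin{equation}\label{eq:stability}
\|Z(t)-\tilde Z(t)\|_{H^1}\le C(\Kcal,M,T)\,\|Z(s)-\tilde Z(s)\|_{H^1},\quad0\le s\le t\le T .
\end{equation}
\end{theorem}

In the presence of a yield stress the pressure need not be unique where the fluid is at rest.

\begin{proof}
(i) The equations. Write $\tg=(\cos\theta,\sin\theta)$, so that $\theta_\alpha=L\kappa$, and
\begin{equation*}
Z_t=\frac vL\,\nu+Lb\,\tg,\qquad\int_\T b\,d\alpha=0 .
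\end{equation*}
We differentiate in $\alpha$, use $\tg_\alpha=-\theta_\alpha\nu$ and $\nu_\alpha=\theta_\alpha\tg$, and compare with $\partial_t(L\tg)=L'\tg-L\theta_t\nu$. With $w=\theta_\alpha v/L^2$ and $\bar Z=\int_\T Z\,d\alpha$ this gives
\begin{equation}\label{eq:thetaL}
\theta_t=-\frac{v_\alpha}{L^2}+b\theta_\alpha,\qquad b_\alpha=\int_\T w\,d\alpha-w,\qquad L'=L\int_\T w\,d\alpha,\qquad\bar Z'=\int_\T\frac vL\nu+Lb\,\tg\,d\alpha .
\end{equation}
In this proof $\delta$ denotes the difference of a quantity for the two solutions, as in $\delta v=v-\tilde v$. We first work on a time interval on which $\|\delta Z\|_{H^1}\le\eps_1$. If $\eps_1=\eps_1(\Kcal)$ is small, then $\delta Z$ is small in $C^1$ by interpolation. So Lemma~\ref{lem:monotone} applies, and the angles can be chosen such that $\delta\theta$ is periodic and small. The function
\begin{equation*}
y=\|\delta\theta\|_{L_2}^2+|\delta L|^2+|\delta\bar Z|^2
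\end{equation*}
is then comparable to $\|\delta Z\|_{H^1}^2$. It is absolutely continuous because $\delta\theta_t\in L_2(0,T;L_2)$.

\medskip

(ii) The coefficients. Put $A=1+\|v\|_{H^1}+\|\tilde v\|_{H^1}$, so that $\int_0^TA^2\,dt\le C$. By Lemma~\ref{lem:Lipschitz} all velocities are bounded by $N=CA^\omega$, for any fixed $\omega>\frac4{q+4}$. For $r>2$ we have
\begin{equation*}
\int|\nabla P_i|^r\,dx\le C\int(1+|u_i|)^{(q_i-1)r}\,dx\le CN^{((q_i-1)r-q_i)_+}.
\end{equation*}
Moreover $W^{1-1/r}_r(\T)\subset L_\infty\cap H^{1/2}$, $\kappa=[P]-\Phi$ and $\int_\T\kappa\,d\alpha=2\pi/L$. Taking $r$ close to $2$, we obtain for any fixed $\eps>0$
\begin{equation*}
\|\kappa\|_{L_\infty}+\|\kappa\|_{H^{1/2}}\le K:=CN^{(q-2)_+/2+\eps},
\end{equation*}
and likewise for $\tilde\kappa$. For $1<q\le3$ the numbers
\begin{equation*}
\frac{4q}{q+4},\qquad\frac{4\,(2(q-2)_++1)}{q+4},\qquad1+\frac{2(q-2)_+}{q+4}
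\end{equation*}
are at most $12/7$. We can therefore fix $\omega$ and $\eps$ such that
\begin{equation}\label{eq:exponents}
N^q+K^4N+KA\le CA^2 .
\end{equation}

(iii) The tangential velocity. Let $e=\|\delta v\|_{H^{-1/2}}$. We write
\begin{equation*}
\delta w=\frac\kappa L\,\delta v+\theta_\alpha\tilde v\,\delta(L^{-2})+\frac{\tilde v}{\tilde L^2}\,\delta\theta_\alpha
\end{equation*}
and test with $\varphi\in H^1(\T)$. In the first term we use $\|\kappa\varphi\|_{H^{1/2}}\le CK\|\varphi\|_{H^1}$. In the second we use that $\kappa$ is bounded in $L_2$, and in the third we integrate by parts. This gives $\|\delta w\|_{H^{-1}}\le C(Ke+A\sqrt y)$. The norms $\|\nu\|_{H^1}$ are bounded, and $\|w\|_{L_1}+\|b\|_{L_\infty}\le CA$ for both solutions. Hence \eqref{eq:thetaL} yields
\begin{equation}\label{eq:lower}
\|\delta b\|_{L_2}+|\delta L'|+|\delta\bar Z'|\le C\bigl(Ke+A\sqrt y\bigr).
\end{equation}

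(iv) The tangent angle. By \eqref{eq:thetaL} and integration by parts,
\begin{equation*}
\frac12\frac d{dt}\|\delta\theta\|_{L_2}^2=\int_\T\delta\Bigl(\frac v{L^2}\Bigr)\delta\theta_\alpha\,d\alpha+\int_\T\theta_\alpha\,\delta b\,\delta\theta\,d\alpha-\frac12\int_\T\tilde b_\alpha\,(\delta\theta)^2\,d\alpha .
\end{equation*}
By \eqref{eq:lower} and $\|\tilde b_\alpha\|_{L_\infty}\le CKA$, the last two integrals are bounded by $C(K^2e\sqrt y+KAy)$. Since $\delta\theta_\alpha=L\,\delta\kappa+\tilde\kappa\,\delta L$, the first integral equals
\begin{equation*}
\frac1L\int_\T\delta v\,\delta\kappa\,d\alpha+\frac{\delta L}{L^2}\int_\T\tilde\kappa\,\delta v\,d\alpha-\delta(L^{-2})\int_\T\tilde v_\alpha\,\delta\theta\,d\alpha .
\end{equation*}
The last two terms are bounded by $C(Ke\sqrt y+Ay)$. In the first term we write $\delta\kappa=\delta f-\delta(\Phi\circ Z)$, where $f=[P]$ and $\|\delta(\Phi\circ Z)\|_{H^1}\le C\sqrt y$, and we apply Lemma~\ref{lem:monotone}. Together with \eqref{eq:lower}, Young's inequality and \eqref{eq:exponents} we arrive at
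\begin{equation*}
y'\le-\frac cNe^2+C\bigl(N^qy+K^2e\sqrt y+KAy\bigr)\le C\bigl(N^q+K^4N+KA\bigr)y\le CA^2y .
\end{equation*}

(v) Conclusion. If $\|\delta Z(s)\|_{H^1}$ is sufficiently small, then Gronwall's lemma and continuity show that $\|\delta Z\|_{H^1}\le\eps_1$ on $[s,T]$ and that \eqref{eq:stability} holds. Otherwise \eqref{eq:stability} is trivial, because $\Kcal$ is bounded. By Lemma~\ref{lem:gauge}, two solutions with the same initial curve can be normalised such that $Z(0)=\tilde Z(0)$. Then $Z=\tilde Z$. The velocities agree as well, since by \eqref{eq:Darcy} and \eqref{eq:flux} the field $u$ is the unique minimiser of $\sum_i\int j_i(u_i)\,dx$ with flux $v$.
\end{proof}

Comparing a solution with its translates in time yields a smoothing effect.

\begin{corollary}\label{cor:smoothing}
Under the hypotheses of Theorem~\ref{th:uniqueness} every normalised strong solution satisfies $\|Z_t(t)\|_{H^1}\le Ct^{-1/2}$ for almost every $t$. For each $t_0>0$ the quantities $\|u_i\|_{L_\infty}$, $\|\nabla P_i\|_{L_\infty}$ and $\|\kappa\|_{W^1_\infty}$ are essentially bounded on $[t_0,T]$.
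\end{corollary}

\begin{proof}
For $\sigma>0$ we apply \eqref{eq:stability} with $\tilde Z=Z(\cdot+\sigma)$ and integrate over $s\in(0,t)$. This gives
\begin{equation*}
t\,\|Z(t+\sigma)-Z(t)\|_{H^1}^2\le C\int_0^t\|Z(s+\sigma)-Z(s)\|_{H^1}^2\,ds\le C\sigma^2\|Z_t\|_{L_2(0,T;H^1)}^2 .
\end{equation*}
Now let $\sigma\to0$, and use Lemma~\ref{lem:Lipschitz} and $\kappa=[P]-\Phi$.
\end{proof}

\begin{remark}
For pure power laws the stream functions are bounded and $q_i$-harmonic, and both the domains and the boundary values are of class $C^{1,\beta}$. By \cite[Thm.~1]{Li} such functions have H\"older continuous gradients up to the boundary. So for almost every $t$ the solution of Theorem~\ref{th:uniqueness} has $u_i$ and $\nabla P_i$ H\"older continuous in $\bar\Omega_i(t)$, and the boundary conditions in \eqref{eq:HS} hold pointwise.
\end{remark}

The following example shows that \eqref{eq:G3} cannot be dropped. The potential is that of a rotating cell.

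\begin{proposition}\label{pr:nonunique}
Let $I=\{1\}$, $g_1(s)=s^m$ with $m>1$, and $\Phi(x)=-|x|^2/2$. Let $D$ contain the closed unit disc and let $\Gamma_0$ be the unit circle. Then \eqref{eq:HS} has infinitely many strong solutions on every sufficiently short time interval.
\end{proposition}

\begin{proof}
Let $\Gamma(t)$ be the unit circle with centre $(c(t),0)$, where $c,c'\ge0$, and put
\begin{equation*}
u_1=(c',0),\qquad P_1=-c\,(x_1-c)+\tfrac12(1-c^2).
\end{equation*}
On $\Gamma(t)$ we have $|x|^2=1+c^2+2c(x_1-c)$. Hence $P_1=1+\Phi=\kappa+\Phi$ there, and also $u_1\cdot\nu=V$. The Darcy law reduces to $(c')^m=c$. For every $t_0\ge0$ this equation is solved by
\begin{equation*}
c(t)=\Bigl(\frac{m-1}m\,(t-t_0)_+\Bigr)^{m/(m-1)},
\end{equation*}
and $c(0)=0$.
\end{proof}

\section{Maximal time of existence}\label{sec:maximal}

Two strong solutions that meet in the same curve can be joined after a time-independent reparametrisation. Under the hypotheses of Theorem~\ref{th:uniqueness}, each initial curve as in Theorem~\ref{th:existence} therefore has a unique maximal solution, defined on some interval $[0,\bar T)$. We show that $\bar T$ can only be finite if the curvature blows up, or if the interface touches the wall or itself. By $d_\Gamma$ we denote the distance along $\Gamma$.

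\begin{theorem}
Assume \eqref{eq:G2}, \eqref{eq:G3} and $q\le3$. If $\bar T<\infty$, then
\begin{equation*}
\lim_{t\nearrow\bar T}\Bigl(\|\kappa\|_{W^{1-1/p}_p(\Gamma(t))}+\frac1{\dist(\Gamma(t),\partial D)}+\sup_{x\ne x'\in\Gamma(t)}\frac{d_{\Gamma(t)}(x,x')}{|x-x'|}\Bigr)=\infty .
\end{equation*}
\end{theorem}

\begin{proof}
Suppose that the expression stays bounded along a sequence $t_n\nearrow\bar T$. The lengths are bounded from above by \eqref{eq:energy}, and from below because the area is conserved. So the constant-speed parametrisations of $\Gamma(t_n)$ are bounded in $W^2_p$, and a subsequence converges in $C^1$. By the bounds on the second and third term, the limit $Z_*$ is an embedding into $D$. Proposition~\ref{pr:existence}, applied in a chart for $Z_*$, continues the solution from $t_n$ to $t_n+T$ for all large $n$, with $T$ independent of $n$. This contradicts the maximality of $\bar T$.
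\end{proof}

We finally extend the stability result of \cite{EMM} to power-law fluids. A similar dependence of the decay on the flow exponent is known for thin films, see \cite{JLN}.

\begin{theorem}
Let $\Phi=0$ and $g_i(s)=k_is^{m_i}$ with $k_i,m_i>0$, and put $m=\min_{i\in I}m_i$. Let $\Gamma_*\subset D$ be a circle and $M_0>0$. If $\Gamma_0$ is sufficiently close to $\Gamma_*$ in $C^1$ and its curvature has $W^{1-1/p}_p$-norm at most $M_0$, then \eqref{eq:HS} has a strong solution on $[0,\infty)$ that converges in $C^1$ to a circle. With $\pi R^2=|\Omega_1(0)|$, the deficit $\Ecal(t)=L(t)-2\pi R$ satisfies
\begin{itemize}
\item[(i)] $\Ecal(t)\le C(1+t)^{-2m/(1-m)}$ if $m<1$;
\item[(ii)] $\Ecal(t)\le Ce^{-ct}$ if $m=1$;
\item[(iii)] $\Ecal(t)=0$ for all sufficiently large $t$ if $m>1$.
\end{itemize}
\end{theorem}

\begin{proof}
We use a chart in which $\Gamma_*$ is the graph of $h_*=0$, and we put $\Pi=\max_i\|\nabla P_i\|_{L_{p_i}}$. After enlarging $M_0$ we may assume that $\|h\|_{C^1}\le2\delta$ and $\Pi\le1$ imply $\|\kappa\|_{W^{1-1/p}_p}\le M_0$. Let $T$ and $M$ be given by Proposition~\ref{pr:existence}, and consider a solution satisfying \eqref{eq:bounds}.

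Let $Z=\sum_nc_ne^{2\pi\mathrm in\alpha}$ be a constant-speed parametrisation in complex notation. Hurwitz's formula gives
\begin{equation*}
L^2-4\pi^2R^2=4\pi^2\sum_n(n^2-n)|c_n|^2\le2\bigl\|Z_\alpha-Le^{\mathrm i(\theta(0)+2\pi\alpha)}\bigr\|_{L_2}^2\le2L^2\bigl\|\kappa-\tfrac{2\pi}L\bigr\|_{L_1(\Gamma)}^2 .
\end{equation*}
By the trace and Poincar\'e inequalities we obtain $\Ecal\le C\Pi^2$.

Let $\|\cdot\|_*$ be the norm dual to that of $C^1(\T)$, and choose $i$ with $\|\nabla P_i\|_{L_{p_i}}=\Pi$. By \eqref{eq:flux} we have $\|h_t\|_*\le C\|u_i\|_{L_{q_i}}\le C\Pi^{p_i-1}$, and by \eqref{eq:energy} we have $-\Ecal'\ge c\,\Pi^{p_i}$. Since $\Pi\le M$ and $p_i\le1+1/m$, it follows that
\begin{equation}\label{eq:Loj}
-\Ecal'\ge c\,\Pi^{1+1/m}\ge c\,\Ecal^{(m+1)/(2m)}\qquad\text{and}\qquad-\Ecal'\ge c\,\Pi\,\|h_t\|_*\ge c\sqrt\Ecal\,\|h_t\|_* .
\end{equation}
Almost everywhere on $\{\Ecal=0\}$ we have $\Ecal'=0$, and hence $h_t=0$. Integrating the second estimate therefore gives
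\begin{equation}\label{eq:drift}
\|h(t)-h(s)\|_*\le C\sqrt{\Ecal(s)},\quad s\le t .
\end{equation}

If $\Gamma_0$ is close to $\Gamma_*$, then $\Ecal(0)$ is small. Interpolation between \eqref{eq:drift} and the $W^2_p$-bound then gives $\|h(t)\|_{C^1}\le\delta$ as long as \eqref{eq:bounds} holds. By \eqref{eq:Loj}, every interval of length $T/2$ contains a time at which $\Pi\le1$. At such a time Proposition~\ref{pr:existence} applies again, with the same constants. We thus obtain a global solution that satisfies \eqref{eq:bounds}. The rates follow from the first estimate in \eqref{eq:Loj}. By \eqref{eq:drift} and interpolation, $h(t)$ converges in $C^1$. The limit has length $2\pi R$ and encloses the area $\pi R^2$, so it is a circle.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFJM} E.~Acerbi, N.~Fusco, V.~Julin and M.~Morini. Nonlinear stability results for the modified Mullins--Sekerka and the surface diffusion flow. \emph{J. Differential Geom.} 113 (2019), 1--53.
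\bibitem{Am} D.~M. Ambrose. Well-posedness of two-phase Hele-Shaw flow without surface tension. \emph{European J. Appl. Math.} 15 (2004), 597--607.
\bibitem{AJ} G.~Aronsson and U.~Janfalk. On Hele-Shaw flow of power-law fluids. \emph{European J. Appl. Math.} 3 (1992), 343--366.
\bibitem{BF} F.~Bernis and A.~Friedman. Higher order nonlinear degenerate parabolic equations. \emph{J. Differential Equations} 83 (1990), 179--206.
\bibitem{CHN} K.~Chen, R.~Hu and Q.-H. Nguyen. Schauder-type estimates and log-critical well-posedness for the two-phase Muskat problem with surface tension. arXiv:2606.12388.
\bibitem{Ch} X.~Chen. The Hele-Shaw problem and area-preserving curve-shortening motions. \emph{Arch. Rational Mech. Anal.} 123 (1993), 117--151.
\bibitem{CP} P.~Constantin and M.~Pugh. Global solutions for small data to the Hele-Shaw problem. \emph{Nonlinearity} 6 (1993), 393--415.
\bibitem{Co} P.~Coussot. Saffman--Taylor instability in yield-stress fluids. \emph{J. Fluid Mech.} 380 (1999), 363--376.
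\bibitem{DR} J.~Duchon and R.~Robert. \'Evolution d'une interface par capillarit\'e et diffusion de volume I. Existence locale en temps. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 361--378.
\bibitem{ElS} C.~M. Elliott and A.~M. Stuart. The global dynamics of discrete semilinear parabolic equations. \emph{SIAM J. Numer. Anal.} 30 (1993), 1622--1663.
\bibitem{EM12} J.~Escher and A.-V. Matioc. On the well-posedness of a mathematical model describing water-mud interaction. arXiv:1202.2965.
\bibitem{EMM} J.~Escher, A.-V. Matioc and B.-V. Matioc. Classical solutions and stability results for Stokesian Hele-Shaw flows. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 9 (2010), 325--349.
\bibitem{EM09} J.~Escher and B.-V. Matioc. A moving boundary problem for periodic Stokesian Hele-Shaw flows. \emph{Interfaces Free Bound.} 11 (2009), 119--137.
\bibitem{ES} J.~Escher and G.~Simonett. Classical solutions for Hele-Shaw models with surface tension. \emph{Adv. Differential Equations} 2 (1997), 619--642.
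\bibitem{FHLS} J.~Fischer, S.~Hensel, T.~Laux and T.~M. Simon. A weak-strong uniqueness principle for the Mullins--Sekerka equation. arXiv:2404.02682.
\bibitem{Gi} E.~Giusti. \emph{Direct Methods in the Calculus of Variations}. World Scientific, 2003.
\bibitem{HLS} T.~Y. Hou, J.~S. Lowengrub and M.~J. Shelley. Removing the stiffness from interfacial flows with surface tension. \emph{J. Comput. Phys.} 114 (1994), 312--338.
\bibitem{JLN} J.~Jansen, C.~Lienstromberg and K.~Nik. Long-time behavior and stability for quasilinear doubly degenerate parabolic equations of higher order. \emph{SIAM J. Math. Anal.} 55 (2023), 674--700.
\bibitem{KM} J.~R. King and S.~W. McCue. Quadrature domains and $p$-Laplacian growth. \emph{Complex Anal. Oper. Theory} 3 (2009), 453--469.
\bibitem{KPS} L.~Kondic, P.~Palffy-Muhoray and M.~J. Shelley. Models of non-Newtonian Hele-Shaw flow. \emph{Phys. Rev. E} 54 (1996), R4536--R4539.
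\bibitem{Li} G.~M. Lieberman. Boundary regularity for solutions of degenerate elliptic equations. \emph{Nonlinear Anal.} 12 (1988), 1203--1219.
\bibitem{LM} C.~Lienstromberg and S.~M\"uller. Local strong solutions to a quasilinear degenerate fourth-order thin-film equation. \emph{NoDEA Nonlinear Differential Equations Appl.} 27 (2020). arXiv:1910.07852.
\bibitem{LS} S.~Luckhaus and T.~Sturzenhecker. Implicit time discretization for the mean curvature flow equation. \emph{Calc. Var. Partial Differential Equations} 3 (1995), 253--271.
\bibitem{MW} B.-V. Matioc and C.~Walker. A potential theory approach to the capillarity-driven Hele-Shaw problem. arXiv:2508.15491.
\bibitem{Ng} H.~Q. Nguyen. On well-posedness of the Muskat problem with surface tension. \emph{Adv. Math.} 374 (2020), 107344.
\end{thebibliography}

\end{document}
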